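\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hyp}{Property}
\newtheorem*{hypFC}{Property (FC)}
\newtheorem*{thA}{Theorem A}
\newtheorem*{thB}{Theorem B}
\newtheorem*{thC}{Theorem C}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{question}{Question}

\newcommand{\UU}{\mathbb U}
\newcommand{\LL}{\mathcal L}
\newcommand{\clS}{\mathcal S}
\newcommand{\JJ}{\mathcal J}
\newcommand{\inv}{^{-1}}
\newcommand{\scl}[1]{\langle #1\rangle}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\trdeg}{tr.deg}
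\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}
\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\ind{\mathop{\mathpalette\Ind{}}}

\begin{document}

\title[Products of two conjugacy classes]{Products of two conjugacy classes in the automorphism group of fields with operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Model theory, automorphism groups, conjugacy classes, fields with operators, separably closed fields}
\subjclass{03C45, 12H05, 12H10, 20E32}

\begin{abstract}
Consider the group of automorphisms fixing the non-generic elements of a saturated or $\kappa$-prime algebraically, differentially or difference closed field. We show that the product of any two non-trivial conjugacy classes contains every non-trivial element. This lowers the known bound from four conjugates to the optimal two. For saturated imperfect separably closed fields, we show that the corresponding group is not simple.
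\end{abstract}

\maketitle

\section{Introduction}

Once a group is known to be simple, one may ask how many conjugates of a given element are needed to express all the others. For infinite symmetric groups, this question was studied in depth by Droste and Moran \cite{Dr87,Mo85,Mo88}. For instance, Moran \cite{Mo85} showed that, for uncountable $\kappa$, the simple quotient of $\mathrm{Sym}(\kappa)$ is the square of each of its non-trivial conjugacy classes.

Lascar \cite{La92,La97} proved that $\Aut(\mathbb C/\overline{\mathbb Q})$ is simple. His ideas were developed for countable structures by Tent and Ziegler \cite{TZ13}, and then by Evans, Ghadernezhad and Tent \cite{EGT16}. The latter showed that $96$ conjugates of $\tau^{\pm1}$ suffice, for any $\tau\neq1$, in the automorphism group of the countable saturated differentially closed field over its differentially algebraic elements. In the uncountable case, Blossier, Chatzidakis, Hardouin and Martin-Pizarro \cite[Theorem A]{BCHM} extended the argument of \cite{La97} to the groups $\Aut(\UU/\cl(Z))$, where $\UU$ is a \emph{$\kappa$-tame} model and $\cl$ is a closure operator attached to the generic type. Their bound is four conjugates of $\tau^{\pm1}$, provided $\tau$ \emph{moves maximally}. To our knowledge, no better bound was known, even for $\mathbb C$.

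We will lower this bound to two, with both conjugacy classes prescribed. Call $\tau$ \emph{$n$-free} if over every set of size less than $\kappa$ there is some $a$ such that $a,\tau(a),\dots,\tau^{n-1}(a)$ are independent generic elements. Moving maximally is the case $n=2$.

\begin{thA}\textup{(}cf.\ Theorem \ref{T:main}\textup{)}
Let $\kappa$ be uncountable and let $\UU$ be a $\kappa$-tame model over $Z$ satisfying Properties \ref{H:gen}--\ref{H:basis} of Section \ref{S:prel}, whose closure operator has finite character. If $\sigma$, $\tau$ and $\nu$ in $\Aut(\UU/\cl(Z))$ are $3$-free, then $\nu$ is the product of a conjugate of $\sigma$ and a conjugate of $\tau$.
\end{thA}

In this generality $2$-freeness is not enough (Remark \ref{R:sharp}). In the fields below, however, every non-trivial automorphism turns out to be $3$-free, so no hypothesis on the automorphisms remains. The proof also covers countable dimension.

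\begin{thB}\textup{(}cf.\ Theorem \ref{T:fields}\textup{)}
Let $G$ be one of the following groups, where $|Z|<\kappa$:
\begin{itemize}
\item $\Aut(\UU/k)$, for any extension $k\subset\UU$ of algebraically closed fields of infinite transcendence degree;
\item $\Aut(\UU/\cl(Z))$, for a saturated model $\UU$, of any infinite cardinality $\kappa$, of $\mathrm{DCF}_{0,m}$ or of one of the theories $T(X)$ of Hrushovski and Itai;
\item $\Aut(\UU/\cl(Z))$, for $\kappa$ uncountable and a model $\UU$ of $\mathrm{DCF}_{0,m}$, $T(X)$ or $\mathrm{ACFA}_0$ which is $\kappa$-tame over $Z$, for example saturated of cardinality $\kappa$ or $\kappa$-prime over $\cl(Z)$.
\end{itemize}
Then $C\cdot C'\supseteq G\setminus\{1\}$ for all non-trivial conjugacy classes $C$ and $C'$ of $G$. In particular, given $\tau\ne1$, every element of $G$ is the product of one conjugate of $\tau$ and one conjugate of $\tau\inv$. The number two is optimal.
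\end{thB}

This covers all the fields of \cite[Theorem B]{BCHM} except the separably closed ones. For those, no bound exists at all.

\begin{thC}\textup{(}cf.\ Theorem \ref{T:scf}\textup{)}
Let $\UU$ be a saturated separably closed field of uncountable cardinality $\kappa$ and degree of imperfection $1\le e\le\infty$, and let $|Z|<\kappa$. Then $\Aut(\UU/\cl(Z))$ is not simple.
\end{thC}

The case of finite $e$ was left open at the end of \cite{BCHM}. For $e=\infty$, Theorem C contradicts the last item of \cite[Theorem B]{BCHM}. The limit steps of that paper take the union of a chain of closed sets to be closed. This holds when $\cl$ has finite character, as it does in all the other examples, but it fails for separably closed fields (Remark \ref{R:gap}). Thus \cite[Theorem A]{BCHM} also needs an additional hypothesis, such as finite character.

We keep the transfinite back-and-forth of \cite{La97,BCHM}, and the lemma used to prescribe a conjugate is modelled on \cite[Lemma 3.6]{TZ13}. The new point is to enlarge the three sides of a triangle of partial maps in turn, keeping track of how much independence each side retains.

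\section{Preliminaries}\label{S:prel}

Fix a complete simple $\LL$-theory $T$, an infinite cardinal $\kappa$ and a $\kappa$-saturated model $\UU$. A set is \emph{small} if its size is less than $\kappa$. Fix a small set $Z$. We recall the setting of \cite[Sections 2 and 3]{BCHM} in the form in which we use it.

\begin{hyp}\label{H:gen}
Some non-algebraic stationary type $p_0$ over $\emptyset$ satisfies $\UU=\acl(p_0(\UU))$.
\end{hyp}

An element is \emph{generic over $A$} if it realizes $p_0$ and is independent from $A$. The \emph{closure} $\cl(A)$ consists of those $b$ in $\UU$ such that all extensions of $\tp(b/A)$ are orthogonal to $p_0$. This is a closure operator containing $\acl$, and an element generic over $A$ is generic over $\cl(A)$ \cite[Remark 2.4]{BCHM}.

\begin{hyp}\label{H:stat}
\textup{(a)} If $B\ind_AC$, then $\cl(AB)\ind_{\cl(A)}\cl(AC)$.

\textup{(b)} Types over closed sets are stationary.
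\end{hyp}

Part (a) is \cite[Remark 2.4(c)]{BCHM}. It comes from \cite[Section 3.5]{Wa00}, where closures are computed among the hyperimaginaries of the monster model, so we list it as a hypothesis. For the theories of Section \ref{S:ex}, which are supersimple and eliminate imaginaries, it descends to $\UU$: the canonical base of a tuple $b$ over the closure of $A$ is algebraic over $Ab$.

\begin{hyp}\label{H:basis}
For every small $A$, there is a set $P$ of independent generics over $A$ with $\UU=\cl(A\cup P)$.
\end{hyp}

\begin{hypFC}
Each element of $\cl(A)$ lies in the closure of a finite subset of $A$.
\end{hypFC}

\begin{definition}\label{D:tame}
The model $\UU$ is \emph{$\kappa$-tame over $Z$} if:
\begin{enumerate}[(a)]
\item $\UU=\cl(Z\cup P)$ for a set $P$ of $\kappa$ independent generics over $Z$;
\item for all small $A_1,A_2\supseteq Z$ and $B$, every elementary bijection
\[f:\acl\big(\cl(A_1)\cup\cl(A_2)\cup B\big)\to\acl\big(\cl(fA_1)\cup\cl(fA_2)\cup fB\big)\]
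which is the identity on $\cl(Z)$ extends to an automorphism of $\UU$.
\end{enumerate}
\end{definition}

Models which are $\kappa$-tame in the sense of \cite[Definition 3.1]{BCHM} satisfy these conditions. We do not require $\kappa>|\LL|$.

Write $G=\Aut(\UU/\cl(Z))$, and $G_X$ for the pointwise stabilizer of $X$ in $G$. Let $\clS$ be the family of sets $\cl(Z\cup A)$ with $A$ small. Given $E$ in $\clS$, a \emph{generic extension} of $E$ is a set $\cl(E\cup d)$, where $d$ is a small sequence of independent generics over $E$.

\begin{lemma}\label{L:hom}
Assume Properties \ref{H:gen} and \ref{H:stat}, and let $\UU$ be $\kappa$-tame over $Z$.
\begin{enumerate}[(a)]
\item Two small sequences of the same length of independent generics over $E\in\clS$ are conjugate under $G_E$.
\item Let $B\subseteq D$ be in $\clS$, and let $g,h\in G$ agree on $B$, with $C=gB\subseteq D$. If $gD\ind_CD$ and $hD\ind_CD$, then $kh$ agrees with $g$ on $D$ for some $k\in G_D$.
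\end{enumerate}
\end{lemma}

\begin{proof}
In (a), the two sequences have the same type over $E$. In (b), the identity of $D$ together with $gh\inv:hD\to gD$ is elementary, by Property \ref{H:stat}(b). Both maps extend to the algebraic closure of their domain, and then to $\UU$ by tameness.
\end{proof}

We will also need a standard consequence of the definability of types (compare \cite[Lemma 2.3]{Kon02} and \cite[Lemma 5.1]{BCHM}). Call $D\subseteq\UU$ \emph{invariant} if it is preserved by $\Aut(\UU/A)$ for some small $A\subseteq D$.

\begin{lemma}\label{L:ext}
Suppose that $T$ is stable and $\UU$ is saturated of cardinality $\kappa$, where $\kappa>|\LL|$ or $T$ is totally transcendental. Every elementary bijection $f:D\to D'$ between invariant sets extends to an automorphism of $\UU$.
\end{lemma}

\begin{proof}
Adding a small set preserves invariance. By back-and-forth, it thus suffices to extend $f$ to one more element $c$. The type $\tp(c/D)$ is definable with at most $|\LL|$ parameters from $D$, and with finitely many if $T$ is totally transcendental. Choose a small $E\subseteq D$ containing them and such that $\Aut(\UU/E)$ preserves $D$. Let $g\in\Aut(\UU)$ agree with $f$ on $E$. For a tuple $d$ from $D$, the tuple $d'=g\inv f(d)$ has the same type as $d$ over $E$. Hence it lies in $D$, and $cd\equiv cd'\equiv g(c)f(d)$. We may therefore send $c$ to $g(c)$.
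\end{proof}

\section{Conjugacy classes of automorphisms of $\kappa$-tame models}\label{S:main}

{\bf In this section, Properties \ref{H:gen}--\ref{H:basis} and (FC) hold and $\UU$ is $\kappa$-tame over $Z$. If $\kappa=\aleph_0$, we assume moreover that $T$ is superstable and that $\cl(A)$ is the set of elements which are not generic over $A$.}

\begin{definition}
An element $\tau$ of $G$ is \emph{$n$-free} if for every small $A$ there is some $a$ such that $a,\tau a,\dots,\tau^{n-1}a$ are independent generics over $A$.
\end{definition}

Conjugates and inverses of $n$-free elements are $n$-free. Given $X$ in $\clS$ and $\lambda<\kappa$, induction yields a sequence $(a_\xi)_{\xi<\lambda}$ such that all the $\tau^ja_\xi$, with $j<n$ and $\xi<\lambda$, are independent generics over $X$.

\begin{definition}
A set $B\in\clS$ is \emph{$n$-Markov} for $\alpha\in G$ if
\[B,\dots,\alpha^{j-1}B\ind_{\alpha^jB}\alpha^{j+1}B,\dots,\alpha^nB\qquad\text{for }0<j<n.\]
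\end{definition}

This notion is the same for $\alpha$ and $\alpha\inv$, and is unchanged if we replace $B$ by $\alpha B$. Every set is $1$-Markov. If $\alpha B=B$, then $B$ is $n$-Markov for all $n$.

\begin{lemma}\label{L:envelope}
Given $\alpha\in G$ and $W,E_1,E_2\in\clS$, there is a set $D\in\clS$, which is $3$-Markov for $\alpha$, such that $W\subseteq D\cap\alpha D$, the set $D$ is a generic extension of $E_1$, and $\alpha D$ is a generic extension of $E_2$.

If the three given sets are closures of at most $\lambda$ elements over $Z$, with $\aleph_0\le\lambda<\kappa$, then so is $D$.
\end{lemma}

\begin{proof}
Suppose that $\kappa$ is uncountable. By Property \ref{H:basis}, write $\UU=\cl(E_j\cup P_j)$ with $P_j$ a set of independent generics over $E_j$. By (FC), we can assign to each $b$ finite sets $P_j(b)\subseteq P_j$ with $b\in\cl(E_j\cup P_j(b))$. Start with generators of $W$, $E_1$ and $E_2$ over $Z$, and close under $\alpha^{\pm1}$ and these two assignments. We obtain a set $Q$ of size at most $\lambda$. Then $D=\cl(Z\cup Q)$ satisfies $\alpha D=D=\cl(E_j\cup(Q\cap P_j))$ for $j=1,2$.

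Suppose now that $\kappa=\aleph_0$. Choose a finite tuple $u$ containing $Z$ with $W\cup E_1\cup E_2\subseteq\cl(\alpha u)$, and put $u_j=\alpha^ju$. By superstability, there is $n\ge1$ with $u_0\ind_{u_1\dots u_n}(u_l)_{l\ge1}$. Translating by powers of $\alpha$ and using transitivity, we get
\[u_0\dots u_{j-1}\ind_{u_j\dots u_{j+n}}(u_l)_{l\ge j}\qquad\text{for all }j\ge1.\]
Hence $D=\cl(u_0\dots u_n)$ is $3$-Markov by Property \ref{H:stat}(a), and $\cl(u_1)\subseteq D\cap\alpha D$. In this case $\cl$ is a pregeometry whose independent sets consist of independent generics, so every inclusion in $\clS$ is a generic extension.
\end{proof}

The next lemma prescribes a conjugate of $\alpha$ on a larger set, at the cost of one Markov degree.

\begin{lemma}\label{L:prescribe}
Let $\alpha\in G$ be $3$-free, let $n\in\{1,2\}$, and let $B\in\clS$ be $(n+1)$-Markov for $\alpha$. Let $D$ be a generic extension of $E=\cl(B\cup\alpha B)$. Suppose that $g\in G$ agrees with $\alpha$ on $B$ and that $gD\ind_{\alpha B}D$. Then there is $k\in G_E$ such that $k\alpha k\inv$ agrees with $g$ on $D$, and $D$ is $n$-Markov for $k\alpha k\inv$.
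\end{lemma}

\begin{proof}
Put $B_j=\alpha^jB$ and write $D=\cl(E\cup d)$, with $d$ a sequence of independent generics over $E$. Choose a sequence $a$ of the same length such that the entries of $a$, $\alpha a$ and $\alpha^2a$ are jointly independent generics over $B_0B_1B_2B_3$. Put $D_1=\cl(E\cup a)$.

From $B_0\ind_{B_1}B_2$ we get $B_0,a\ind_{B_1}B_2,\alpha a$. Property \ref{H:stat}(a) gives
\[D_1\ind_{B_1}\alpha D_1.\]
If $n=2$, then also $B_0\ind_{B_1B_2}B_3$, whence $B_0,a\ind_{B_1,B_2,\alpha a}B_3,\alpha^2a$. Taking closures gives $D_1\ind_{\alpha D_1}\alpha^2D_1$. In both cases, $D_1$ is $n$-Markov for $\alpha$.

By Lemma \ref{L:hom}(a), some $k_1\in G_E$ sends $a$ to $d$. For $h=k_1\alpha k_1\inv$, the set $D$ is $n$-Markov and $hD\ind_{B_1}D$. Moreover $h$ agrees with $\alpha$, and thus with $g$, on $B$. By Lemma \ref{L:hom}(b), there is $k_2\in G_D$ such that $k_2h$ agrees with $g$ on $D$. As $k_2$ fixes $D$ pointwise, the element $k=k_2k_1$ is as required.
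\end{proof}

Fix now three $3$-free elements $\tau_0$, $\tau_1$ and $\tau_2$ of $G$. Indices are taken modulo $3$.

\begin{definition}
A \emph{triangle} consists of sets $A_i\in\clS$ and elements $f_i\in G$ such that the conjugates $\alpha_i=f_i\tau_if_i\inv$ satisfy
\[\alpha_iA_i=A_{i+1}\quad\text{and}\quad\alpha_2\alpha_1\alpha_0=\mathrm{id}\text{ on }A_0.\]
Its \emph{side $i$ is $n$-Markov} if $A_i$ is $n$-Markov for $\alpha_i$. A triangle $(A'_i,f'_i)$ \emph{extends} it if, for each $i$, we have $A_i\subseteq A_i'$ and the inverses of $f_i$ and $f_i'$ agree on $A_i\cup A_{i+1}$.
\end{definition}

These notions are invariant under cyclic permutations of the indices. The condition on the inverses implies that $\alpha_i'$ agrees with $\alpha_i$ on $A_i$.

\begin{prop}\label{P:move}
Consider a triangle whose side $i+1$ is $2$-Markov and whose side $i+2$ is $3$-Markov, and let $a\in\UU$. There is an extension $(A'_j,f'_j)$ such that:
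\begin{itemize}
\item side $i+2$ is $2$-Markov and side $i$ is $3$-Markov;
\item $A_i'$ contains $A_0\cup A_1\cup A_2\cup\{a,f'_i(a)\}$.
\end{itemize}
\end{prop}

\begin{proof}
We may assume that $i=0$. Apply Lemma \ref{L:envelope} to $\alpha_0$ and
\[W=\cl(A_0A_1A_2,a,f_0(a)),\qquad E_1=\cl(A_0A_2),\qquad E_2=\cl(A_1A_2),\]
and let $D$ be the resulting set.

We first find $g\in G$ which agrees with $\alpha_2\inv$ on $A_0$ and satisfies
\[gD\ind_{A_2}D,\alpha_0D.\]
By Lemma \ref{L:envelope} again, the set $\alpha_2\inv D$ is contained in a generic extension $\cl(A_2\cup d)$ of $A_2$. Some $k\in G_{A_2}$ sends $d$ to independent generics over $D\cup\alpha_0D$. Take $g=k\alpha_2\inv$.

Lemma \ref{L:prescribe}, applied with $n=2$ to $\alpha_2\inv$, $A_0$, $D$ and $g$, gives $k_2\in G_{E_1}$. For $\alpha_2'=k_2\alpha_2k_2\inv$, the set $D$ is $2$-Markov and $(\alpha_2')\inv$ agrees with $g$ on $D$.

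By the triangle identity, $g\alpha_0\inv$ agrees with $\alpha_1$ on $A_1$. We can thus apply Lemma \ref{L:prescribe} with $n=1$ to $\alpha_1$, $A_1$, $\alpha_0D$ and $g\alpha_0\inv$. It gives $k_1\in G_{E_2}$ such that $\alpha_1'=k_1\alpha_1k_1\inv$ agrees with $g\alpha_0\inv$ on $\alpha_0D$.

The composition
\[D\xrightarrow{\ \alpha_0\ }\alpha_0D\xrightarrow{\ \alpha_1'\ }gD\xrightarrow{\ \alpha_2'\ }D\]
is the identity. So the sets $D$, $\alpha_0D$, $gD$ and the elements $f_0$, $k_1f_1$, $k_2f_2$ form the desired triangle.
\end{proof}

The conclusion of Proposition \ref{P:move} for $i$ is its hypothesis for $i+1$, so the construction can be iterated.

\begin{theorem}\label{T:main}
Any three $3$-free elements $\tau_0,\tau_1,\tau_2$ of $G$ have conjugates $\alpha_0,\alpha_1,\alpha_2$ in $G$ with $\alpha_2\alpha_1\alpha_0=1$.
\end{theorem}

\begin{proof}
Write $\UU=\cl(Z\cup\{a_\xi\}_{\xi<\kappa})$. We build a chain of triangles $(A_i^\xi,f_{i,\xi})$, for $\xi<\kappa$, in which side $1$ is $2$-Markov and side $2$ is $3$-Markov. Each $A_i^\xi$ will be the closure of at most $|\xi|+\aleph_0$ elements over $Z$.

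Start with $A_i^0=\cl(Z)$ and $f_{i,0}=1$. To pass from $\xi$ to $\xi+1$, apply Proposition \ref{P:move} with $a=a_\xi$ for $i=0,1,2$ in this order. The bound on the number of generators is preserved, by Lemma \ref{L:envelope}.

Let $\lambda\le\kappa$ be a limit ordinal. The set $X=\bigcup_{\xi<\lambda}A_i^\xi$ does not depend on $i$. The restrictions of the $f_{i,\xi}\inv$ to $A_i^\xi$ combine into an elementary map $\varphi_i$ on $X$. Both $X$ and $\varphi_i(X)$ are unions of chains of closed sets, so they are closed by (FC).

Suppose that $\lambda<\kappa$, and let $Q$ be the union of the generating sets used so far. Then $Q$ is small, $X=\cl(Z\cup Q)$ and $\varphi_i(X)=\cl(Z\cup\varphi_iQ)$. By tameness, $\varphi_i$ extends to an element of $G$, whose inverse we call $f_{i,\lambda}$. Together with $A_i^\lambda=X$, this gives a triangle extending all the previous ones. Its three conjugates preserve $X$, so all its sides are $3$-Markov.

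For $\lambda=\kappa$, the closed sets $X$ and $\varphi_i(X)$ contain every $a_\xi$, so they equal $\UU$. Hence $\varphi_i\in G$. The conjugate $\alpha_i=\varphi_i\inv\tau_i\varphi_i$ agrees on each $A_i^\xi$ with the one of stage $\xi$, so $\alpha_2\alpha_1\alpha_0=1$.
\end{proof}

Theorem A is the case $(\tau_0,\tau_1,\tau_2)=(\nu\inv,\tau,\sigma)$.

\begin{remark}\label{R:sharp}
(a) One conjugate never suffices. Let $P$ be as in Definition \ref{D:tame}(a). Every permutation $\pi$ of $P$ extends to an element of $G$, by induction along $P$, using Lemma \ref{L:hom}(a) and treating limits as above. Suppose that all orbits of $\pi$ are infinite. A fixed point of the extension lies in $\cl(ZP_0)\cap\cl(Z\pi^nP_0)$ for some finite $P_0\subset P$ and all $n$, and hence in $\cl(Z)$. On the other hand, an extension of a transposition fixes a generic element. These two non-trivial elements are not conjugate, even up to inversion.

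(b) Theorem \ref{T:main} fails for $2$-free elements. In $\mathrm{Sym}(\kappa)$, let $\alpha_0$ and $\alpha_1$ be involutions without fixed points. If $\alpha_1\alpha_0$ fixes $x$, then it fixes $\alpha_0x$, so it cannot have exactly one fixed point. In fact, a $3$-cycle is not a product of fewer than four such involutions \cite{Mo88}. So the number four in \cite[Theorem A]{BCHM} cannot be lowered under the hypotheses given there.
\end{remark}

\section{Distinct field automorphisms are independent}\label{S:artin}

We now prove a generic form of Artin's theorem on the algebraic independence of automorphisms. In this section $U$ is a field equipped with a set $\Theta$ of operators of one of three kinds: no operator, finitely many commuting derivations in characteristic $0$, or one automorphism.

Denote by $J_N(b)$ the tuple of images of $b$ under the $s(N)$ monomials in $\Theta$ of degree at most $N$. A tuple $b$ is \emph{$\Theta$-independent} over a $\Theta$-subfield $F$ if every $J_N(b)$ is algebraically independent over $F$. If the finite tuple $g$ has $\Theta$-transcendence degree $d$ over $F$, then
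\begin{equation}\label{E:growth}
\trdeg\big(F(J_N(g))/F\big)<(d+1)\,s(N)\qquad\text{for large }N.
\end{equation}
This is trivial without operators. Otherwise the left-hand side is $d\,s(N)+o(s(N))$, by the theorems on dimension polynomials \cite[Section II.12]{Kol73}, \cite[Section 4.2]{Le08}.

\begin{prop}\label{P:artin}
Let $K\subseteq F$ be $\Theta$-subfields of $U$. Assume that $J_N(K)$ is Zariski dense in $\mathbb A^{s(N)}$ for all $N$, and that $U$ has infinite $\Theta$-transcendence degree over $F$. Given distinct $\Theta$-automorphisms $\delta_1,\dots,\delta_r$ of $U$ fixing $K$ pointwise, there is $y\in U$ such that $\delta_1y,\dots,\delta_ry$ are $\Theta$-independent over $F$.
\end{prop}

\begin{proof}
By Dedekind's lemma, there are $c_1,\dots,c_r$ such that the matrix $M=(\delta_ic_j)$ is invertible. Enlarging $F$, we may assume that it contains the entries of $M$. Choose $b_1,\dots,b_r$ which are $\Theta$-independent over $F$. Put $g_l=\delta_l\inv b_l$ and $g=(\delta_ig_l)_{i,l}$. Complete $b_1,\dots,b_r$ to a $\Theta$-transcendence basis $b_1,\dots,b_d$ of $g$ over $F$, chosen among the entries of $g$. Fix $N$ satisfying \eqref{E:growth}.

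For an $r\times r$ matrix $f$ over $F$, define the tuple $z(f)$ by
\[z_i(f)=\sum_{j,l}\delta_i(c_j)\,f_{jl}\,\delta_i(g_l)\quad(i\le r),\qquad z_i(f)=b_i\quad(r<i\le d).\]
Then $z(M\inv)=(b_1,\dots,b_d)$. If $f$ has entries in $K$, then $z_i(f)=\delta_iy$ for $i\le r$, where $y=\sum_{j,l}c_jf_{jl}g_l$. So we need a matrix $f$ over $K$ for which $z(f)$ is $\Theta$-independent.

Let $V$ be the locus of $J_N(g)$ over $F^{\rm alg}$, and let $\mathbb A$ be the affine space of dimension $r^2s(N)$. There is a polynomial map $\phi:\mathbb A\times V\to\mathbb A^{ds(N)}$ over $F$ with $J_N(z(f))=\phi(J_N(f),J_N(g))$. The map $\phi(u,\cdot)$ is dominant for $u=J_N(M\inv)$. Hence $(u,v)\mapsto(u,\phi(u,v))$ has a non-empty fibre of dimension $\dim V-ds(N)$, and is dominant by the theorem on the dimension of fibres. It follows that $\phi(u,\cdot)$ is dominant for all $u$ in a non-empty open subset of $\mathbb A$.

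By density, this subset contains $J_N(f)$ for some $f$ over $K$. The $ds(N)$ entries of $J_N(z(f))$ are then algebraically independent over $F$. By \eqref{E:growth}, the field $F(J_N(g))$ has transcendence degree less than $s(N)$ over them. So each entry of $g$ is $\Theta$-algebraic over $F$ and $z(f)$. As $g$ has $\Theta$-transcendence degree $d$, the $d$-tuple $z(f)$ is $\Theta$-independent.
\end{proof}

\section{The examples}\label{S:ex}

We check that the fields of Theorem B satisfy the assumptions of Section \ref{S:main}, as well as the density assumption of Proposition \ref{P:artin} for $K=\cl(Z)$. In each case $\cl(A)$ is the field of elements which are $\Theta$-algebraic over $A$, and independent generics are the same as $\Theta$-independent elements \cite[Section 6]{BCHM}. In particular $\cl$ is a pregeometry, so Properties \ref{H:basis} and (FC) hold.

\subsection*{Algebraically closed fields and their pairs}
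Let $\UU$ have infinite transcendence degree $\kappa$ over $k$. Name the elements of $k$ and take $Z=\emptyset$. Properties \ref{H:gen} and \ref{H:stat} are classical, and tameness follows from Steinitz's theorem. Density just says that $k$ is infinite. This case includes the proper pairs $(\UU,E)$ of \cite{BCHM}, with $k=E(Z)^{\rm alg}$.

\subsection*{Differential fields}
Let $T$ be $\mathrm{DCF}_{0,m}$ or one of the theories $T(X)$ of \cite{HI03} considered in \cite{BCHM}. These theories are $\omega$-stable, eliminate imaginaries, and satisfy Properties \ref{H:gen} and \ref{H:stat}. For uncountable $\kappa$, their $\kappa$-prime models over $\cl(Z)$ are $\kappa$-tame \cite[Propositions 3.8 and 6.4]{BCHM}. Saturated models of any infinite cardinality $\kappa$ are $\kappa$-tame by Lemma \ref{L:ext}.

There are elements $t_1,\dots,t_m$ with $\partial_it_i=1$ and $\partial_it_j=0$ for $i\ne j$. This is clear for $\mathrm{DCF}_{0,m}$. For $T(X)$ we have $m=1$, and the derivation is onto: its image contains the generic elements, and every element is a sum of two of them. The monomials of degree at most $N$ in the $t_j$ lie in $K$, and their images under $J_N$ form a triangular basis of $\UU^{s(N)}$. The $\mathbb Q$-span of a basis is Zariski dense.

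\subsection*{Difference fields of characteristic $0$}
The completions of $\mathrm{ACFA}_0$ satisfy Properties \ref{H:gen} and \ref{H:stat} \cite[Remark 6.5]{BCHM}. For uncountable $\kappa$, saturated models of size $\kappa$ and $\kappa$-prime models over $\cl(Z)$ are $\kappa$-tame \cite[Lemma 3.5, Propositions 6.6 and 6.8]{BCHM}. The solutions of $\sigma^{N+1}(x)=x$ lie in $K$, and their images under $J_N$ are Zariski dense by existential closedness.

\begin{theorem}\label{T:fields}
Let $G$ be one of the groups listed in Theorem B. For all non-trivial conjugacy classes $C$ and $C'$, we have $C\cdot C'\supseteq G\setminus\{1\}$. In particular $C\cdot C\inv=G$, and every element of $G$ is a commutator.
\end{theorem}

\begin{proof}
Let $\tau\ne1$ in $G$. By the Artin--Schreier theorem, the fixed field of an involution of the algebraically closed field $\UU$ is real closed, so it cannot contain the algebraically closed field $K$. Hence $1$, $\tau$ and $\tau^2$ are distinct. Proposition \ref{P:artin}, applied with $F=\cl(Z\cup A)$ for each small $A$, shows that $\tau$ is $3$-free. Now apply Theorem \ref{T:main}.
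\end{proof}

Together with Remark \ref{R:sharp}(a), this proves Theorem B.

\section{Separably closed fields}\label{S:scf}

{\bf In this section, $\UU$ is a saturated model of $\mathrm{SCF}_{p,e}$ of uncountable cardinality $\kappa$, with $1\le e\le\infty$. If $e$ is finite, a $p$-basis is named.}

\smallskip
We use the following classical facts (see \cite{De88} and \cite[Section 6]{BCHM}). The theory is stable, and the field has a unique generic type $p_0$. Definably closed sets are subfields over which $\UU$ is separable. An isomorphism between two subfields over which $\UU$ is separable is elementary, provided it fixes the named $p$-basis when $e$ is finite.

Put $K=\cl(Z)$ and $G=\Aut(\UU/K)$, and write $\scl{Y}=\acl(K\cup Y)$. For small $A$, the field $\UU$ has infinite transcendence degree over $\scl A$, as independent generics over $Z\cup A$ show.

Fix $t\notin\UU^p$. For every sequence $(a_n)$, saturation gives elements $x_n$ with $x_n=ta_n^p+x_{n+1}^p$, and $x_0$ determines the sequence. Hence $\kappa^{\aleph_0}=\kappa$.

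We will show that every countable subgroup of $G$ preserves, up to interalgebraicity, an infinite type-definable set with no induced structure. We will also construct an element $\tau\ne1$ which acts trivially on each such set that it preserves, and an element $\nu$ which never does.

\subsection*{Pure sets}

\begin{definition}
An infinite set $I\subseteq\UU$ is \emph{pure}, with countable \emph{base} $A_I$, if it is type-definable over $A_I$ and is an indiscernible set over $K\cup A_I$.
\end{definition}

The group $G$ permutes the pure sets. There are at most $\kappa^{\aleph_0}=\kappa$ of them, and each has size $\kappa$ by saturation.

\begin{lemma}\label{L:pure}
Let $A$ be small and let $\JJ$ be a family of pure sets with bases in $A$.
\begin{enumerate}[(a)]
\item For $I\in\JJ$ and any $D\supseteq A$, all elements of $I\setminus\scl D$ have the same type over $\scl D$. The operator $Y\mapsto\scl{A\cup Y}$ induces a pregeometry on $\bigcup\JJ$.
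\item For $I\in\JJ$, the set $I\cap\scl A$ is small and $I\setminus\scl A$ is independent in this pregeometry.
\item No circuit, that is, no minimal dependent set, has more than two elements.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By stability, every definable set meets $I$ in a finite or cofinite subset. The cofinite ones form a type $r_I$ over $\UU$, which is $A_I$-invariant and so does not fork over $A_I$. If a formula over $\scl D$ has finitely many solutions in $I$, they lie in $\scl D$. Hence every element of $I\setminus\scl D$ realizes $r_I$ over $\scl D$. Exchange now follows from the symmetry of forking.

(b) By indiscernibility, no $x\in I$ lies in $\scl{A_I\cup(I\setminus\{x\})}$. By local character, there is a small $I_0\subseteq I$ with $A\ind_{KA_II_0}I$. Then no $x\in I\setminus I_0$ lies in $\scl{A\cup(I\setminus\{x\})}$. In particular $I\cap\scl A\subseteq I_0$. Suppose that $x_1,\dots,x_n$ is a circuit in $I$ with $n\ge2$. By (a), an elementary map over $\scl A$ sends $x_1,\dots,x_{n-1}$ into $I\setminus I_0$. It extends to $x_n$, which is algebraic over its domain. We obtain a circuit in $I$ meeting $I\setminus I_0$, a contradiction.

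(c) Let $x,y,\bar z$ be a circuit, with $x\in I\in\JJ$ and $\bar z$ of length $l\ge1$. By (b), we can choose jointly independent $y_1,\dots,y_n,\bar z_1,\dots,\bar z_n$ from the same members of $\JJ$ as $y$ and $\bar z$. By (a), there are $x_{ij}\in I$ with $x_{ij}y_i\bar z_j\equiv_{\scl A}xy\bar z$. The smallest subset of our independent set whose closure contains $x_{ij}$ is $y_i\bar z_j$. So the $x_{ij}$ are distinct and lie outside $\scl A$, and they are independent by (b). Thus $n^2\le n(l+1)$, which fails for large $n$.
\end{proof}

For pure sets, write $I\approx J$ if there are a small $A$ containing their bases and elements $x\in I$, $y\in J$ outside $\scl A$ with $\scl{Ax}=\scl{Ay}$. We may shrink $A$ to a countable set. By Lemma \ref{L:pure}(a) and (b), interalgebraicity over $\scl A$ is then a bijection
\[\theta:I\setminus\scl A\to J\setminus\scl A,\]
and the same holds for every larger small set. So $\approx$ is a $G$-invariant equivalence relation. Define
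\[H_I=\{\sigma\in G\mid\text{for some small }A,\text{ we have }\sigma x\in\scl{Ax}\text{ for all }x\in I\}.\]
We may always enlarge $A$ so that $\sigma A=A$. Using exchange for inverses, we see that $H_I$ is a subgroup. Moreover $gH_Ig\inv=H_{gI}$, and $H_I=H_J$ whenever $I\approx J$.

\begin{prop}\label{P:taunu}
There are $\tau\ne1$ and $\nu$ in $G$ such that, for every pure set $I$,
\[\tau I\approx I\ \Longrightarrow\ \tau\in H_I,\qquad\qquad\nu I\approx I\ \Longrightarrow\ \nu\notin H_I.\]
\end{prop}

\begin{proof}
Both elements come from the same construction. List the pure sets as $(I_\xi)_{\xi<\kappa}$ and the elements of $\UU$ as $(u_\xi)_{\xi<\kappa}$. We construct:
\begin{itemize}
\item elements $\sigma_\xi\in G$;
\item increasing sets $A_\xi\supseteq Z$ of size at most $|\xi|+|Z|+\aleph_0$, with $\sigma_\xi A_\xi=A_\xi$;
\item increasing families $\JJ_\xi$ of pure sets with bases in $A_\xi$.
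\end{itemize}
All later automorphisms will agree with $\sigma_\xi$ on $D_\xi=\scl{A_\xi\cup\bigcup\JJ_\xi}$.

Let $\sigma_0$ exchange two independent generics over $Z$, which is possible by Lemma \ref{L:ext}. Let $A_0$ consist of $Z$ and these two elements, and let $\JJ_0=\emptyset$. At a limit stage, take unions of the $A_\xi$ and of the $\JJ_\xi$. The restrictions of the $\sigma_\xi$ to $D_\xi$ combine into an elementary bijection between invariant sets, which we extend by Lemma \ref{L:ext}.

At a successor stage, write $\sigma=\sigma_\xi$ and $I=I_\xi$. Add countably many elements to $A_\xi$ to get a set $A=A_{\xi+1}$ with $\sigma A=A$, which contains $u_\xi$ and $A_I$, and witnesses $\sigma I\approx I$ if this relation holds. If $\sigma I\not\approx I$, or if $I$ is equivalent to a member of $\JJ_\xi$, change nothing else.

Otherwise, put $\JJ_{\xi+1}=\JJ_\xi\cup\{I\}$ and $D=\scl{A\cup\bigcup\JJ_\xi}$. By Lemma \ref{L:pure}(b) and (c), the set $I^*=I\setminus\scl A$ is independent over $D$. So every permutation of $I^*$ is elementary over $D$, and extends to an element of $G_D$ by Lemma \ref{L:ext}. Both $\sigma$ and $\theta$ are bijections from $I^*$ to $\sigma I\setminus\scl A$. Given a permutation $\pi$ of $I^*$, extend $\sigma\inv\theta\pi$ to $\rho\in G_D$ and put $\sigma_{\xi+1}=\sigma\rho$. Then
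\[\scl{A,\sigma_{\xi+1}(x)}=\scl{A,\pi(x)}\qquad\text{for all }x\in I^*.\]
To construct $\tau$, take $\pi=\mathrm{id}$. Then every element of $G$ agreeing with $\sigma_{\xi+1}$ on $D_{\xi+1}$ lies in $H_I$. To construct $\nu$, take $\pi$ without fixed points. Then no such element lies in $H_I$: for any small $A'\supseteq A$, Lemma \ref{L:pure}(b) gives $x\in I^*$ with $\pi(x)\notin\scl{A'x}$.

The restrictions of the $\sigma_\xi$ to $D_\xi$ combine into a non-trivial element of $G$. It agrees with $\sigma_\xi$ on the base of $I_\xi$, so it sends $I_\xi$ to $\sigma_\xi I_\xi$. If this set is equivalent to $I_\xi$, then $I_\xi\approx J$ for some $J\in\JJ_{\xi+1}$. We conclude since $H_{I_\xi}=H_J$.
\end{proof}

\subsection*{Pure sets preserved by a countable group}
Minimal types in separably closed fields were constructed in \cite{CCSSW,CW00} by prescribing the coordinates of an element over successive $p^n$-th powers. We need an equivariant construction of this kind.

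\begin{prop}\label{P:equiv}
For every countable subgroup $\Gamma$ of $G$, there is a pure set $I$ with $\gamma I\approx I$ for all $\gamma\in\Gamma$.
\end{prop}

\begin{proof}
\emph{Step 1: the equations.} Write $\Gamma$ as an increasing union of sets $S_n\ni1$ with $|S_n|\le n+1$. Let $M_n$ be the set of monomials of degree at most $n$ in variables indexed by $S_n$. Put
\[N_0=0,\qquad N_n=4^n\ \ (n\ge1),\qquad q_n=p^{N_n},\qquad\ell_n=q_{n+1}/q_n.\]

A \emph{word} is a finite sequence $w=((m_1,s_1),\dots,(m_r,s_r))$ with $s_i\in S_{m_i}$. Its \emph{weight} is $|w|=\sum_iN_{m_i+1}$, and its \emph{value} is $\bar w=s_1\cdots s_r$. Since $\sum_m|S_m|2^{-N_{m+1}/2}\le1/2$, we have $\sum_w2^{-|w|/2}\le2$. Hence the set
\[\Lambda_n=\{\gamma\bar ws\mid\gamma,s\in S_n,\ |w|<N_{n+1}\}\]
has at most $2(n+1)^22^{N_{n+1}/2}$ elements. As $\ell_n\ge2^{3N_{n+1}/4}$, we get
\begin{equation}\label{E:count}
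|\Lambda_n|/\ell_n\longrightarrow0.
\end{equation}

We choose elements $y_{n,\mu,j}$, for $\mu\in M_n$ and $j<\ell_n$, by induction on $n$. Let $X_n$ be the definable closure of $K$ together with the $\Gamma$-orbits of $t$ and of the $y_{m,\mu,j}$ with $m<n$. Applying Proposition \ref{P:artin} repeatedly, with no operators, we arrange that
\begin{equation}\label{E:indep}
\big(\delta y_{n,\mu,j}\big)_{\delta\in\Lambda_n,\ \mu\in M_n,\ j<\ell_n}\text{ is algebraically independent over }X_n.
\end{equation}
Let $A$ be the union of all these orbits, so that $X=\bigcup_nX_n$ equals $\dcl(K\cup A)$. Put
\[\eta_{n,\mu}=\sum_{j<\ell_n}t^{jq_n}\,y_{n,\mu,j}^{\,q_{n+1}}\ \in X^{q_n}.\]
For a family $x=(x_\gamma)_{\gamma\in\Gamma}$ in $\UU$, write $x[\gamma]=(x_{\gamma s})_{s\in\Gamma}$. Call $x$ a \emph{solution} if for all $\gamma$ and $n$ there is $z_{\gamma,n}\in\UU$ with
\begin{equation}\label{E:sol}
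x_\gamma=\sum_{m<n}\ \sum_{\mu\in M_m}\gamma(\eta_{m,\mu})\,\mu(x[\gamma])^{q_{m+1}}+z_{\gamma,n}^{\,q_n}.
\end{equation}
By saturation, the set $I=\{x_1\mid x\text{ is a solution}\}$ is type-definable over the countable set $A$.

\smallskip
\emph{Step 2: the set $I$ is infinite.} Condition \eqref{E:sol} for $n$ implies it for smaller values. By compactness, it suffices to satisfy it for one $n$ and all $\gamma$ in a finite set $\Phi\ni1$, with $x_1$ outside a given finite set $Y$. Put $x_\gamma=0$ for $\gamma\notin\Phi$. Consider the self-map of $\mathbb A^\Phi$ whose $\gamma$-coordinate is $x_\gamma$ minus the double sum in \eqref{E:sol}. Its Jacobian matrix is the identity, so it is \'etale. The image of $\{x_1\notin Y\}$ is thus open and non-empty, and contains a point with coordinates in $\UU^{q_n}$. The preimages of that point are separably algebraic over $\UU$, so they lie in $\UU^\Phi$.

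\smallskip
\emph{Step 3: the coordinates of distinct solutions $x^1,\dots,x^k$ are jointly algebraically independent over $X$.} Otherwise, let $P\ne0$ be a polynomial over $X$ of least degree, in variables $v_{i,\gamma}$, vanishing at $\bar x=(x^i_\gamma)$. If all partial derivatives of $P$ were zero, then $P$ would give a linear relation over $X$ among $p$-th powers of monomials in $\bar x$. Since $\UU/X$ is separable, we could take its coefficients in $X^p$ and lower the degree. So, by minimality, there is $\delta_0\in\Gamma$ for which the elements
\[c_i=\frac{\partial P}{\partial v_{i,\delta_0}}(\bar x)\qquad(1\le i\le k)\]
are not all zero.

Choose $n\ge k$ so large that:
\begin{itemize}
\item $P$ has coefficients in $X_n$ and only involves indices $\gamma\in S_n$;
\item the restrictions of $x^1[\delta_0],\dots,x^k[\delta_0]$ to $S_n$ are distinct;
\item $2k|\Lambda_n|<\ell_n$, which is possible by \eqref{E:count}.
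\end{itemize}
Write $N=N_{n+1}$ and $q=q_{n+1}$. We will show that
\begin{equation}\label{E:goal}
\sum_{i=1}^kc_i\,\mu_0(x^i[\delta_0])^q=0\qquad\text{for every }\mu_0\in M_n.
\end{equation}
This is a contradiction, because evaluations at $k$ distinct points are linearly independent on polynomials of degree at most $n$.

Fix $\mu_0$ and put $\eta=\delta_0(\eta_{n,\mu_0})$. Let $F_0$ be generated over $X_n$ by the elements of \eqref{E:indep} with $(\delta,\mu)\ne(\delta_0,\mu_0)$. Let $F$ be the relative algebraic closure in $\UU$ of
\[F_0\big(x^i_\delta,\ z^i_{\delta,n+1}\mid i\le k,\ \delta\in\Lambda_n\big).\]
Then $\trdeg(F/F_0)\le2k|\Lambda_n|<\ell_n$. The compositum $E=X_nF^q$ is algebraic over the separably closed field $F^q$, so it is separably closed. It contains $\delta(\eta_{m,\mu})$ for all $\delta\in\Lambda_n$ and $m\le n$, except possibly for $(\delta,m,\mu)=(\delta_0,n,\mu_0)$.

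We claim that $\eta\notin E$. Extend $\delta_0t$ to a $p$-basis of $X_n$. The monomials in this basis with exponents less than $q$ span $E$ over $F^q$, and are linearly independent over $\UU^q$. Now
\[\eta=\sum_{j<\ell_n}(\delta_0t)^{jq_n}(\delta_0y_{n,\mu_0,j})^q.\]
If $\eta$ were in $E$, all the $\ell_n$ elements $\delta_0y_{n,\mu_0,j}$ would lie in $F$. This is impossible, as they are algebraically independent over $F_0$ by \eqref{E:indep}. Hence $\eta$ is not separably algebraic over $E$, and there is an $E$-derivation $\partial$ of $E(\eta)$ with $\partial\eta=1$.

Next, let $\gamma\in S_n$. Consider the non-empty words $w$ with all $m_j\le n$ whose proper initial segments have weight less than $N$. There are finitely many, and $\gamma\bar w\in\Lambda_n$ for each of them. We show by downward induction on the weight that
\[(x^i_{\gamma\bar w})^{p^{|w|}}\in E[\eta^p].\]
If $|w|\ge N$, this element lies in $F^q$. Otherwise, take \eqref{E:sol} for $\gamma\bar w$ and $n+1$, and raise it to the power $p^{|w|}$. The coefficients then lie in $E[\eta^p]$, since $|w|\ge1$, and the last term lies in $F^q$. The remaining factors are of the form $(x^i_{\gamma\bar ws})^{p^{|w|+N_{m+1}}}$ with $s\in S_m$ and $m\le n$, and the induction hypothesis applies to them.

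Apply this to words of length one in \eqref{E:sol} for $\gamma$ and $n+1$. We obtain
\[x^i_\gamma\in E[\eta^p]\quad\text{for }\gamma\in S_n\setminus\{\delta_0\},\qquad x^i_{\delta_0}\in\eta\,\mu_0(x^i[\delta_0])^q+E[\eta^p],\]
where $\mu_0(x^i[\delta_0])^q\in E$. Applying $\partial$ to $P(\bar x)=0$ now gives \eqref{E:goal}.

\smallskip
\emph{Step 4: the set $I$ is pure.} For distinct solutions $x^1,\dots,x^k$, let $L$ be the field generated over $X$ by all the $z^i_{\gamma,n}$. It contains $x^i_\gamma=z^i_{\gamma,0}$ and is purely inseparable over $X(\bar x)$. By Step 3 and \eqref{E:sol}, the isomorphism type over $X$ of $L$, with these generators, does not depend on the chosen solutions. Comparing \eqref{E:sol} for $n$ and $n+1$ shows that $z^i_{\gamma,n}\in XL^p$. So $L=XL^p$, and a $p$-basis of $X$, being $p$-independent in $\UU$, is a $p$-basis of $L$. Hence $\UU/L$ is separable. Therefore all $k$-tuples of distinct solutions have the same type over $X$, and $I$ is pure with base $A$.

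\smallskip
\emph{Step 5: equivariance.} For $\gamma\in\Gamma$, the rule $x'_{\gamma\delta}=\gamma(x_\delta)$ defines a permutation $x\mapsto x'$ of the solutions. Hence $\gamma I=\{x_\gamma\mid x\text{ is a solution}\}$. By Step 3, a solution is determined by any one of its coordinates, and these lie outside $\scl A$. So $x_1$ and $x_\gamma$ are interdefinable over $A$, and $\gamma I\approx I$.
\end{proof}

\begin{theorem}\label{T:scf}
The group $G=\Aut(\UU/\cl(Z))$ is not simple.
\end{theorem}

\begin{proof}
Take $\tau\ne1$ and $\nu$ as in Proposition \ref{P:taunu}. Suppose that $\nu$ lies in the group $\Gamma$ generated by finitely many conjugates $g_j\tau g_j\inv$. Let $I$ be given by Proposition \ref{P:equiv}. Then $\tau(g_j\inv I)\approx g_j\inv I$, so $\tau\in H_{g_j\inv I}$, that is, $g_j\tau g_j\inv\in H_I$. Hence $\nu\in\Gamma\subseteq H_I$. But $\nu I\approx I$, so $\nu\notin H_I$. This contradiction shows that the normal closure of $\tau$ is a proper subgroup.
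\end{proof}

\begin{remark}\label{R:gap}
For $e=\infty$, we have $\cl(A)=\bigcap_m\UU^{p^m}[\acl(A)]$ \cite[Lemma 6.15]{BCHM}. Take independent generics $a_n$ and elements $x_n$ with $x_n=a_n+x_{n+1}^p$. Then $x_0\in\cl(a_0,a_1,\dots)$. However $x_0\notin\cl(a_0,\dots,a_{n-1})$, since $x_n$ is definable over $x_0,a_0,\dots,a_{n-1}$ and generic over $a_0,\dots,a_{n-1}$. So the union of a chain of closed sets need not be closed. This is where Remark 4.3 of \cite{BCHM}, and with it the proofs of Proposition 4.10 and Theorem 4.11 there, fail for this theory.
\end{remark}

\begin{question}
What are the normal subgroups of the group in Theorem \ref{T:scf}? Our construction enumerates the pure sets in length $\kappa$, and we have not treated $\kappa$-prime separably closed fields of cardinality greater than $\kappa$.
\end{question}

\begin{thebibliography}{99}

\bibitem{BCHM} T. Blossier, Z. Chatzidakis, C. Hardouin and A. Martin-Pizarro, \emph{Simplicity of the automorphism group of fields with operators}, Pacific J. Math. \textbf{335} (2025), 287--322. Numbering as in arXiv:2209.10891.

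\bibitem{CCSSW} Z. Chatzidakis, G. Cherlin, S. Shelah, G. Srour and C. Wood, \emph{Orthogonality of types in separably closed fields}, in: Classification Theory, Lecture Notes in Math. 1292, Springer, 1987.

\bibitem{CW00} Z. Chatzidakis and C. Wood, \emph{Minimal types in separably closed fields}, J. Symbolic Logic \textbf{65} (2000).

\bibitem{De88} F. Delon, \emph{Id\'eaux et types sur les corps s\'eparablement clos}, M\'em. Soc. Math. France \textbf{33} (1988).

\bibitem{Dr87} M. Droste, \emph{Squares of conjugacy classes in the infinite symmetric groups}, Trans. Amer. Math. Soc. \textbf{303} (1987), 503--515.

\bibitem{EGT16} D. M. Evans, Z. Ghadernezhad and K. Tent, \emph{Simplicity of the automorphism groups of some Hrushovski constructions}, Ann. Pure Appl. Logic \textbf{167} (2016); arXiv:1312.3430.

\bibitem{HI03} E. Hrushovski and M. Itai, \emph{On model complete differential fields}, Trans. Amer. Math. Soc. \textbf{355} (2003).

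\bibitem{Kol73} E. R. Kolchin, \emph{Differential Algebra and Algebraic Groups}, Academic Press, 1973.

\bibitem{Kon02} R. Konnerth, \emph{Automorphism groups of differentially closed fields}, Ann. Pure Appl. Logic \textbf{118} (2002).

\bibitem{La92} D. Lascar, \emph{Les automorphismes d'un ensemble fortement minimal}, J. Symbolic Logic \textbf{57} (1992).

\bibitem{La97} D. Lascar, \emph{The group of automorphisms of the field of complex numbers leaving fixed the algebraic numbers is simple}, in: Model Theory of Groups and Automorphism Groups, Cambridge Univ. Press, 1997.

\bibitem{Le08} A. Levin, \emph{Difference Algebra}, Springer, 2008.

\bibitem{Mo85} G. Moran, \emph{Of planar Eulerian graphs and permutations}, Trans. Amer. Math. Soc. \textbf{287} (1985), 323--341.

\bibitem{Mo88} G. Moran, \emph{Products of involution classes in infinite symmetric groups}, Trans. Amer. Math. Soc. \textbf{307} (1988), 745--762.

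\bibitem{TZ13} K. Tent and M. Ziegler, \emph{On the isometry group of the Urysohn space}, J. London Math. Soc. \textbf{87} (2013); arXiv:1109.3811.

\bibitem{Wa00} F. O. Wagner, \emph{Simple Theories}, Kluwer, 2000.

\end{thebibliography}

\end{document}
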